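\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand\B{\mathcal B}
\newcommand\T{\mathcal T}
\newcommand\SPM{\mathsf{SPM}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inte}{int}

\title{Most vital segment barriers via a sliding coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostitsyna, L\"offler, Polishchuk and Staals showed that a unit segment which maximizes the shortest-path length between two boundary points of a simple polygon can be found in linear time. We give a simpler proof. Slide a disk of diameter 1 between the two points along a shortest route. If it gets stuck, the passage can be blocked completely. Otherwise it sweeps a geodesically convex strip, and the best barrier is either hinged at a terminal or is a cross-section of the strip at a turn.
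\end{abstract}

\section{Introduction}

We revisit the following question:
\begin{quote}\sl
Two points $s$ and $t$ lie on the boundary of a simple $n$-gon. Which placement of a unit segment forces the longest detour on a traveler from $s$ to $t$?
\end{quote}
Kostitsyna, L\"offler, Polishchuk and Staals~\cite{klps} call such a segment a \emph{most vital barrier}, and their main theorem is that it can be computed in $O(n)$ time. They first move an optimal barrier to a vertex by three perturbation arguments. Then, for each of the two boundary chains between $s$ and $t$, they inflate the chain by 1, detect complete blockage by a simplicity test, and compute the shortest path around the inflated chain. A case analysis involving geodesic ellipses puts the free end of the barrier on this path. A separate topological argument bounds how often the path crosses the shortest path maps. We know of no other proof.

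\paragraph{Overview of the proof.}
We use a single object, the shortest \emph{thick path}~\cite{chew,pm} of width 1, and two of its properties. It is \emph{wide}, so no barrier forces a longer trip than the trip through one of its points (or through a point next to a terminal). It is \emph{geodesically convex}, so its worst point lies on an arc of its boundary, and the cross-sections at its turns force exactly the trips through such points. Convexity also shows that its boundary crosses each edge of a shortest path map at most twice.

These facts replace the perturbation arguments, the simplicity test, the case analysis and the topological argument, and they handle both chains at once. That the barrier starts at a vertex or a terminal comes out as a consequence. We use no lemma of~\cite{klps} and no general position assumption.

Several ingredients are borrowed. The scheme of offsetting, computing a shortest path, and walking through two shortest path maps is from~\cite{klps}, as are the choice of subroutines and the idea of exploiting convexity of the trip length. The averaging step in Lemma~\ref{lem:upper} is adapted from their treatment of two barriers. The alternative between a short cut and a thick path is familiar from continuous flows~\cite{mitchell}. Lemma~\ref{lem:convex} uses a standard local-to-global argument of metric geometry (cf.~\cite[II.4.14]{bh}).

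\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{klps}. Let $P$ be a closed simple polygon with $n$ vertices, and let $s,t$ be interior points of distinct edges $S^*,T^*$. They split $\partial P$ into two closed chains, the bottom $\B$ and the top $\T$. A \emph{barrier} $\beta$ is a closed segment of length at most 1, which may stick out of $P$. Its \emph{value} $\val(\beta)$ is the infimum of the lengths of $s$-$t$ paths in $P\setminus\beta$. The barrier we output will lie in $P$, and will have length exactly 1 unless it runs from wall to wall.

The terminal $s$ stands for an infinitesimal door with posts $s^-\in\B$ and $s^+\in\T$. A barrier may not lie along $S^*$ and cover the door. A segment meeting $S^*$ transversally at $s$ is attached to a post of our choice, and paths start on the side that contains the door. The same rules apply at $t$. In this model the largest value may be reached only in the limit, as a barrier hinged at a post swings shut. Our algorithm detects this case and reports the limit position, to be read as infinitesimally ajar.

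A \emph{chord} is a segment with its endpoints on $\partial P$ and its relative interior in $\inte P$. It cuts $P$ into two simple polygons. It is \emph{separating} if it joins $\B$ to $\T$, that is, if $s$ and $t$ lie in different pieces. A chord that ends at a terminal is separating for a suitable choice of posts. The \emph{clearance} of a point of $P$ is its distance to $\partial P$.

Write $d$ for the geodesic distance in $P$. Being glued from triangles in a tree pattern, $P$ is a CAT(0) space~\cite[II.11.1]{bh}, which gives the following.

\begin{lemma}[{\cite[II.1.4 and II.2.2]{bh}}]\label{lem:cat}
(a) Geodesics in $P$ are unique, and every locally shortest path is a geodesic.
(b) If $p$ and $q$ move at constant speeds along geodesics, then $d(p,q)$ is a convex function of time.
\end{lemma}

In particular, the length of the trip through $x$,
\[ f(x)=d(s,x)+d(x,t), \]
is convex along every geodesic. It attains its minimum at the points of the $s$-$t$ geodesic $\gamma$. A set is \emph{geodesically convex} if it contains the geodesic between any two of its points.

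As in~\cite{klps}, algebraic problems of constant size take constant time, and we use the following standard subroutines.

\begin{lemma}\label{lem:tools}
Each of the following has size $O(n)$ and can be computed in $O(n)$ time.
\begin{enumerate}
\item[(a)] The Voronoi diagram, inside $P$, of the edges and reflex vertices of $P$~\cite{csw}.
\item[(b)] The closure $F$ of a given component of the set of points of clearance greater than $1/2$~\cite{kim}. It is bounded by a simple closed curve without reflex corners, made of segments and of arcs of radius $1/2$ centered at reflex vertices of $P$.
\item[(c)] The shortest path between two given points in $F$~\cite{ms}. It has a continuous tangent, and consists of segments and of parts of these arcs.
\item[(d)] For $q\in\{s,t\}$, the triangulated shortest path map $\SPM(q)$~\cite{chazelle,ghlst}. This is a triangulation of $P$, with extra vertices, in which each triangle stores a root $r$ and the number $d(q,r)$, such that $d(q,x)=d(q,r)+|rx|$ throughout the triangle.
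\end{enumerate}
\end{lemma}

\section{A linear-time algorithm for simple polygons}

A \emph{coin} is a closed disk of diameter 1. In Section~\ref{sec:block} we either block all $s$-$t$ paths or move a coin from $s$ to $t$. In Section~\ref{sec:strip} we show that the shortest such motion sweeps a geodesically convex set. Section~\ref{sec:spokes} identifies an optimal barrier, and Section~\ref{sec:algo} computes it.

\subsection{Either a barrier blocks all paths or a coin gets through}\label{sec:block}

Let $\nu$ be the inward unit normal of $S^*$, and put
\[ m_s=s+\nu/2,\qquad H_s=\{s\}\cup\{x: |sx|\le 1,\ \langle x-s,\nu\rangle>0\}. \]
The half-disk $H_s$ contains the coin centered at $m_s$. Define $m_t$ and $H_t$ in the same way. A \emph{route} is a path in $P$ from $m_s$ to $m_t$ whose points have clearance at least $1/2$.

\begin{lemma}\label{lem:block}
In $O(n)$ time we can either find a separating chord of length at most 1, or verify that
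\begin{enumerate}
\item[(i)] $H_s\setminus\{s\}$ and $H_t\setminus\{t\}$ lie in $\inte P$, and
\item[(ii)] some route has clearance greater than $1/2$ except at its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Test every edge of $P$ against $H_s\setminus\{s\}$. If they share a point $y$, then an initial part of $sy$ is a chord ending at $s$, and we return it. Do the same at $t$. If nothing is found, (i) holds.

Now compute the Voronoi diagram, and split the cells of $S^*$ and $T^*$ along the normals at $s$ and $t$. Color each cell by the chain, $\B$ or $\T$, that contains its site, and consider the graph of edges between differently colored cells. Its vertices in $\inte P$ have even degree. It meets $\partial P$ only at $s$ and $t$, which have degree one. So it contains a simple $s$-$t$ path, which by (i) begins with $sm_s$ and ends with $m_tt$.

Every other point $z$ of this path is the center of a disk in $P$ touching both $\B$ and $\T$. Suppose its radius is at most $1/2$. The disk does not touch $s$ or $t$, since $z$ is not on $sm_s$ or $m_tt$. Hence it touches $\B$ and $\T$ at distinct points, and these span a separating chord of length at most 1. We look for such a $z$ in constant time per edge of the path. If there is none, (ii) holds.
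\end{proof}

A separating chord of length at most 1 is a barrier of infinite value. So from now on we assume (i) and (ii).

\begin{lemma}\label{lem:wide}
Let $K$ be the union of the coins centered on a route. Every separating chord $C$ contains a unit segment $J\subset K\cup H_s\cup H_t$. Moreover, $C$ is longer than 1.
\end{lemma}

\begin{proof}
Together with $sm_s$ and $m_tt$, the route forms an $s$-$t$ path, which meets $C$ at some point $z$.

Suppose $z\in sm_s$; the case $z\in m_tt$ is symmetric. Let $h=|sz|$, and let $u$ be a unit vector along $C$ with $\langle u,\nu\rangle\ge0$. Let $J$ run from $z-hu$ to $z+(1-h)u$. The part before $z$ lies in the disk of radius $h$ about $z$, and hence in $H_s$. The part after $z$ lies in $H_s$ by the triangle inequality.

Otherwise $z$ is an inner point of the route, and we let $J$ be the diameter along $C$ of the coin centered at $z$. In both cases the relative interior of $J$ lies in $\inte P$, so $J\subset C$.

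For the route given by (ii), $J$ has an endpoint in $\inte P$ in both cases. So $C$ is longer than $J$.
\end{proof}

\subsection{The coin sweeps a convex strip}\label{sec:strip}

Let $F$ be the region of Lemma~\ref{lem:tools}(b) that contains the route of (ii). Let $\mu$ be the shortest path in $F$ from $m_s$ to $m_t$. The \emph{strip} $K$ is the union of the coins centered on $\mu$. A \emph{cross-section} is the diameter of such a coin perpendicular to $\mu$.

Along a segment of $\mu$, the cross-sections sweep a rectangle. Along an arc of $\mu$ around a vertex $v$, they sweep a sector of radius 1 with \emph{apex} $v$. Add a half-coin behind the first cross-section and another beyond the last. These pieces cover $K$: if $x\in K$ and $z$ is a nearest point of $\mu$, then $x$ lies on the cross-section at $z$, or $z$ is an end of $\mu$ and $x$ lies in its half-coin.

By (i), the coin at $m_s$ touches $\partial P$ only at $s$. So $\mu$ starts with a segment, and this segment cannot head towards the line of $S^*$. Thus $s$ lies in the first half-coin, and the next piece is a rectangle. The same holds at $t$.

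\begin{lemma}\label{lem:convex}
The strip $K$ is geodesically convex and does not overlap itself.
\end{lemma}

\begin{proof}
Take disjoint copies of the pieces and glue consecutive ones along their common cross-section. The result is a flat topological disk $\tilde K$, with a map $\varphi$ onto $K$ that preserves the lengths of paths. At an end of a glued cross-section, a piece has a right angle unless it is a sector with its apex there. So the apexes are the only reflex points of the boundary of $\tilde K$.

A shortest path in $\tilde K$ is therefore straight except at apexes, where its two edges enclose an angle of at least $\pi$ inside $\tilde K$. Its image is straight except at vertices of $P$, where its edges enclose the same angle inside $P$. So the image is locally shortest, and by Lemma~\ref{lem:cat}(a) it is a geodesic of $P$. This proves that $K$ is geodesically convex. It also proves that $\varphi$ preserves geodesic distances, and so is injective.
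\end{proof}

Hence $\partial K$ is a simple closed curve. It consists of the arcs of the sectors and half-coins, joined by polygonal chains. These chains bend only around apexes, so they too are geodesics of $P$.

\subsection{A most vital barrier is a ``spoke''}\label{sec:spokes}

A \emph{spoke} is a unit radius of a sector of $K$, of $H_s$, or of $H_t$. It starts at an apex or a terminal, and we call its other end its \emph{tip}. We prove a lower bound for spokes and a matching upper bound for all barriers.

\begin{lemma}\label{lem:lower}
A spoke with tip $x$ has value at least $f(x)$, when attached to a suitable post if it starts at a terminal.
\end{lemma}

\begin{proof}
Let $vx$ be the spoke and $C$ the chord containing it. We claim that $C$ is separating and that $vx$ contains a point $c$ of $\gamma$. If $v$ is a terminal, choose the posts accordingly and take $c=v$.

Otherwise $vx$ is a cross-section, and $C$ ends or leaves $K$ at $x$. By Lemma~\ref{lem:convex} it does not return, so $C\cap K=vx$. The two components of $K\setminus vx$ thus lie on opposite sides of $C$. One contains $s$ and the other contains $t$, so $C$ is separating. Hence $\gamma$ meets $C$, and since $\gamma\subset K$, it meets $vx$.

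Now $f$ is convex along $C$ and minimal at $c$, so $f\ge f(x)$ on $C\setminus vx$. Every $s$-$t$ path that avoids the spoke passes through $C\setminus vx$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every barrier $\beta$ there is a point $x\in K\cup H_s\cup H_t$ with $\val(\beta)\le f(x)$.
\end{lemma}

\begin{proof}
Cut $P$ along all chords on the line of $\beta$. (A chord ending at a terminal uses the same post as $\beta$, or either post if $\beta$ misses that terminal.) The pieces are simple polygons, adjacent in a tree pattern, and their interiors avoid $\beta$. A geodesic between two points of a piece stays in that piece, since an excursion could be shortcut along a chord. Apart from its ends, it can be pushed into the interior of the piece at arbitrarily small cost.

Let $C_1,\dots,C_k$ be the separating chords among these, in order from $s$ to $t$. If $k=0$, then $\val(\beta)=f(s)$. Otherwise define, on $C_1\times\dots\times C_k$,
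\[ g(x_1,\dots,x_k)=d(s,x_1)+d(x_1,x_2)+\dots+d(x_k,t). \]
By Lemma~\ref{lem:cat}(b), $g$ is convex. Call a point of $C_i$ \emph{free} if it lies in the closure of $C_i\setminus\beta$. By the previous paragraph and continuity, $\val(\beta)\le g(X)$ for every tuple $X$ of free points. For $x\in C_i$, the geodesics from $s$ to $x$ and from $x$ to $t$ together visit $C_1,\dots,C_k$ in order. This gives a tuple $X_i(x)$ with $i$th coordinate $x$ and $g(X_i(x))=f(x)$.

Let $J_i\subset C_i$ be the unit segment from Lemma~\ref{lem:wide}. As $C_i$ is longer than 1, all its points are free unless its relative interior contains an endpoint of $\beta$. So at most two chords have non-free points.

Suppose that no chord other than $C_i$ has them. The non-free points of $C_i$, if any, form an interval of length at most 1 that omits at least one of its ends. So some $x\in J_i$ is free, and $\val(\beta)\le g(X_i(x))=f(x)$.

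Suppose instead that both $C_i$ and $C_j$ have them. Then $\beta$ covers a length $\lambda$ of $C_i$ starting at an end $b_i$, and a length at most $1-\lambda$ of $C_j$ starting at an end $b_j$. Choose $x\in J_i$ with $|b_ix|\ge1$ and $y\in J_j$ with $|b_jy|\ge1$. Let $Z=\lambda X_i(x)+(1-\lambda)X_j(y)$. Its $i$th coordinate is at distance at least $\lambda$ from $b_i$, and its $j$th at distance at least $1-\lambda$ from $b_j$. So all its coordinates are free, and
\[ \val(\beta)\le g(Z)\le\lambda f(x)+(1-\lambda)f(y)\le\max\{f(x),f(y)\}.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:spoke}
Under (i) and (ii), for every barrier $\beta$ there is a spoke $\sigma$ whose tip $x$ satisfies $\val(\beta)\le f(x)\le\val(\sigma)$. In particular, no barrier disconnects $s$ from $t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lower}, it suffices to move the point $x$ of Lemma~\ref{lem:upper} to a tip without decreasing $f$. We use convexity of $f$ three times. If $x$ is interior to $K$, move it along a line to $\partial K$. If it then lies on a polygonal chain of $\partial K$, move it along this geodesic to one of the ends. Now $x$ is on the arc of a sector, where it is a tip, or else it lies in $H_s\cup H_t$. In the latter case move it radially away from the terminal, at which $f$ is minimal, until it is a tip.
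\end{proof}

\subsection{Finding the best spoke}\label{sec:algo}

It remains to maximize $f$ over the tips. They lie on the boundaries of three geodesically convex regions: $K$ and the closures of $H_s$ and $H_t$. Let $Q$ be one of these.

\begin{observation}\label{obs:cross}
An edge $e$ of $\SPM(s)$ or $\SPM(t)$ meets $\partial Q$ in at most two points or in one segment.
\end{observation}

\begin{proof}
By geodesic convexity, $e\cap Q$ is empty, a point, or a segment. Inner points of this segment are not vertices of $P$, so $Q$ is convex near each of them. Hence if one of them lies on $\partial Q$, so do all nearby ones, and by connectedness so does the whole segment.
\end{proof}

\paragraph{Algorithm.}
Run the test of Lemma~\ref{lem:block}, and stop if it returns a chord. Otherwise compute $F$, $\mu$ and the two shortest path maps by Lemma~\ref{lem:tools}, and read off $\partial K$ from $\mu$.

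For each $Q$ and each map, locate one point of $\partial Q$ by brute force and walk along $\partial Q$ from triangle to triangle. By Observation~\ref{obs:cross} there are $O(n)$ steps. A step takes constant time, except that passing through a vertex of the map takes time proportional to its degree. This happens at most once per vertex, because $\partial Q$ is simple. So each walk takes $O(n)$ time.

Merging the breakpoints from the two maps cuts the arcs of tips into $O(n)$ subarcs. On each of them,
\[ f(x)=d(s,r)+|rx|+|xr'|+d(r',t) \]
for known roots $r,r'$, and we maximize this over the closed subarc in constant time. If some tip attains the overall maximum, we return its spoke, which is optimal by Theorem~\ref{thm:spoke}. (The post, if one is needed, is found by extending the spoke to a chord in $O(n)$ time.) Otherwise the maximum is attained only at ends of the semicircles around $s$ and $t$. Theorem~\ref{thm:spoke} then shows that it is the supremum of all values and that no barrier attains it. We return the corresponding limit position, as described in Section~\ref{sec:prelim}. We have proved the theorem of~\cite{klps}.

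\begin{theorem}
For a simple $n$-gon $P$ and terminals $s,t\in\partial P$, a most vital unit barrier for the shortest $s$-$t$ path can be computed in $O(n)$ time. This includes deciding whether a unit barrier can disconnect $s$ from $t$.
\end{theorem}

\section{Conclusion}

The width of the shortest thick path bounds what any barrier can achieve. Its convexity shows that the spokes meet this bound, and that they can be searched in linear time. The heavy machinery that remains is in the general-purpose subroutines of Lemma~\ref{lem:tools}, all of which the original proof also uses. The argument does not carry over to polygons with holes, where geodesic distance is not convex and a shortest thick path may overlap itself~\cite{kp}.

\end{document}
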